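\documentclass[aps,pra,twocolumn,10pt,amsmath]{revtex4-1}
\newcommand{\pa}{\partial}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Thermally activated critical velocity for vortex nucleation at a cylinder in a Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the finite-temperature critical velocity for vortex nucleation at a long cylinder in a three-dimensional Bose gas. Classical field simulations have suggested that it is a fixed fraction of the condensate speed of sound. We obtain that scaling as the first term of an expansion in the strength $\epsilon$ of thermal fluctuations, and calculate the second term, which is singular. At a speed $\delta$ below the saddle-node bifurcation that ends the stationary flow, the nucleation barrier is proportional to $\delta^{5/4}\ln^{1/2}(1/\delta)$. Activation over this barrier lowers the critical velocity in proportion to $(\epsilon\Lambda)^{4/5}/\ln^{2/5}(1/\epsilon\Lambda)$, where $\Lambda$ is logarithmic in the obstacle length and the observation time. This shift dominates all perturbative fluctuation corrections. Its coefficient is given in closed form in terms of the two-dimensional flow at zero temperature.
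\end{abstract}

\maketitle

\section{Introduction}

A superfluid passes an obstacle without drag only up to a certain speed. In atomic condensates the obstacle is usually a repulsive laser beam, and the onset of dissipation has been located both by calorimetry \cite{Raman} and by imaging the vortices that the beam leaves behind \cite{Neely,Kwon}.

At zero temperature the threshold is described by the Gross-Pitaevskii equation (GPE) \cite{Frisch}. A stable and an unstable branch of stationary flows merge in a saddle-node bifurcation, beyond which vortices are shed \cite{Josserand,Huepe}. This structure has been computed for a hard disk, including in an unbounded plane \cite{Pham}, and for Gaussian obstacles in a periodic box \cite{Kunimi}. In three dimensions, finite perturbations can produce vortex loops at lower speeds \cite{Nore}.

What is known about moving obstacles at finite temperature comes largely from simulations. Following work on a sphere by Leadbeater {\it et al.} \cite{Leadbeater}, Stagg {\it et al.} \cite{Stagg} simulated a Gaussian cylinder and fitted the critical velocity by
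\begin{equation}
v_{\rm c}(T)=\beta\sqrt{g\rho_0/m}.
\label{fit}
\end{equation}
Here $\rho_0$ is the condensate density, $g$ the interaction strength, $m$ the atomic mass and $\beta$ a constant set by the obstacle. Thermal reductions of the threshold have also been found for an oscillating stirrer \cite{Kiehn} and in ring traps \cite{Mathey,Kumar}. To our knowledge, the leading correction to Eq.~(\ref{fit}) has not been calculated.

Thermal activation is a familiar cause of such reductions. It creates large vortex rings in slow flow \cite{Iordanskii,LangerFisher} and phase slips in helium \cite{Varoquaux}. Near a critical drive, the barrier vanishes with exponent $3/2$ for a single coordinate \cite{Kurkijarvi} and $5/4$ for a wire or an elastic string \cite{LA,Buttiker,Stein}. The exponent $3/4$ was recently obtained for uniform superconducting films \cite{Skvortsov,Artemov}. The string is the closest analogue of a cylinder, and we borrow its solution. It cannot be applied directly, because the critical mode of the flow turns out not to be normalizable, so that the string tension is infinite.

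In this work we find the nonlocal stiffness that replaces the tension, and fix its coefficient by an exact identity. This yields the barrier, Eq.~(\ref{barrier}), and the critical velocity, Eq.~(\ref{main}). In the dilute limit the result applies at any fixed temperature below the condensation temperature $T_\lambda$. Our method is asymptotic: we take the zero-temperature saddle-node as input, and use matched expansions and the standard theory of activated escape.

\section{Classical Field Method}
\label{sec:method}

The highly occupied modes of the gas, with wavenumbers $k<k_{\max}$, are represented by a classical field $\psi$ \cite{Blakie}. In the frame of an obstacle moving along $x$ at speed $v$,
\begin{equation}
i\hbar\pa_t\psi=\Big(-\frac{\hbar^2}{2m}\nabla^2+i\hbar v\pa_x+V+g|\psi|^2\Big)\psi ,
\label{gpe}
\end{equation}
with $V=V_0\exp[-(x^2+y^2)/d^2]$. The obstacle has length $\ell$ along $z$. Let $H$, $P$ and $N$ be the energy, $x$-momentum and atom number. The weight $\exp[-(H-vP-\mu N)/k_BT]$ is stationary under Eq.~(\ref{gpe}). It describes a thermal cloud at rest relative to the obstacle, through which the superflow is metastable. A cloud that streams past the obstacle is considered in Sec.~\ref{sec:vc}.

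The short waves are nearly free and carry the density $\rho_T=mk_BTk_{\max}/\pi^2\hbar^2$. We write $\mu=2g\rho_T+g\rho_0$, which defines $\rho_0$. Density is measured in units of $\rho_0$, energy per atom in $\mu_0=g\rho_0$, speed in $c_0=\sqrt{\mu_0/m}$, length in $\xi_0=\hbar/mc_0$ and time in $\hbar/\mu_0$. The weight becomes $\exp\{-[F-2(\rho_T/\rho_0)\int|\psi|^2{\rm d}^3r]/\epsilon\}$, where
\begin{align}
F={}&\int\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac12(|\psi|^2-1)^2\Big]{\rm d}^3r\nonumber\\
&-v\int p\,{\rm d}z ,\\
p={}&\int{\rm Im}\,[(\psi^*-1)\pa_x\psi]\,{\rm d}x\,{\rm d}y .
\end{align}
Here $p$ is the impulse per unit length, and
\begin{equation}
\epsilon=\frac{k_BT}{\mu_0\rho_0\xi_0^3}=\frac{\pi^2}{k_{\max}\xi_0}\,\frac{\rho_T}{\rho_0}
\label{eps}
\end{equation}
measures the strength of the fluctuations.

Short-wave fluctuations about a smooth field $\psi$ add the free-energy density
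\[
\frac{\epsilon}{2}\int\frac{{\rm d}^3k}{(2\pi)^3}\ln\big[(\tfrac12k^2+W)^2-|\psi|^4-v^2k_x^2\big],
\]
with $W=V+2|\psi|^2-1$. The only $\psi$-dependent part that grows with the cutoff is $4\epsilon|\psi|^2\int{\rm d}^3k/[(2\pi)^3k^2]=2(\rho_T/\rho_0)|\psi|^2$. This is the Hartree shift, and it cancels the extra term in the weight. The rest converges like $\int{\rm d}^3k/k^4$ and is $O(\epsilon)$. The next order is $O[\epsilon^2\ln(k_{\max}\xi_0)]$, which we take to be smaller still.

Thus $F$ is the free energy and $\rho_0$ the condensate density, up to relative corrections $O(\epsilon)$. This reduction is standard \cite{Prokofev}. It also holds for a quantum gas with $k_BT\gg\mu_0$, with $\rho_T$ given by the Bose distribution. For total density $\rho$ and scattering length $a_s$,
\begin{equation}
\epsilon\simeq11.7\,(\rho a_s^3)^{1/6}\,\frac{T}{T_\lambda}\sqrt{\frac{\rho}{\rho_0}} .
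\end{equation}
A small $\epsilon$ therefore does not require a small thermal fraction.

\section{Moving obstacle at finite temperature}

\subsection{Stationary flow near threshold}

Stationary flows that are uniform in $z$ satisfy
\begin{equation}
-\tfrac12\nabla_\perp^2\psi+iv\pa_x\psi+(V+|\psi|^2-n)\psi=0,
\label{stat}
\end{equation}
with $\psi\to\sqrt n$ at infinity. We set $n=1$ except when differentiating with respect to $n$. Let $\psi_*$ be the solution at the end of the stable branch, and let $v=\beta<1$ be its speed. Linearizing about $\psi_*$ gives the operator
\begin{equation}
\hat Bw=\big(-\tfrac12\nabla_\perp^2+i\beta\pa_x+V+|\psi_*|^2-1\big)w+2\psi_*{\rm Re}(\psi_*^*w).
\end{equation}
It is symmetric in the product $\langle f,w\rangle={\rm Re}\int f^*w\,{\rm d}x\,{\rm d}y$.

We use two properties of the zero-temperature flow. They describe what is found numerically \cite{Huepe,Pham,Kunimi}, and we do not prove them.
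\begin{description}
\item[Saddle-node] The branch ends in a nondegenerate fold. There $\hat B\geq0$, with one zero mode $\chi$ besides the global phase. Both $\psi_*$ and $\chi$ are even in $y$ and unchanged by $w(x,y)\to w^*(-x,y)$.
\item[Vortex emission] A flow pushed past the unstable branch goes on to emit vortices. This excludes very small obstacles, which emit rarefaction pulses \cite{Pham}.
\end{description}

At a nondegenerate fold the impulse is a regular parameter along the branch. With $q=p-p_*$,
\begin{equation}
v=\beta-bq^2+O(q^3),\qquad b>0 .
\label{fold}
\end{equation}
We normalize the zero mode as $\chi=\pa\psi/\pa p$. A small change $w$ of the field changes $p$ by $-2\langle w,i\pa_x\psi_*\rangle$, so
\begin{equation}
\langle\chi,i\pa_x\psi_*\rangle=-\tfrac12 .
\label{norm}
\end{equation}
We also need the rate $\nu$ at which the threshold speed changes with $n$ for a fixed obstacle. By scaling, that speed is $\sqrt n\,\beta(d\sqrt n,V_0/n)$, so
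\begin{equation}
\nu=\frac12\Big(\beta+d\frac{\pa\beta}{\pa d}-2V_0\frac{\pa\beta}{\pa V_0}\Big).
\label{nu}
\end{equation}
We abbreviate $\alpha=1+\beta\nu$ and $\gamma=(1-\beta^2)^{-1/2}$. We exclude the accidental case $\alpha=0$, which cannot occur if the threshold speed rises with density.

Far from the obstacle, write a perturbation as $w=\psi_*(\sigma+i\vartheta)$. At long wavelengths the real and imaginary parts of $(\hat B+k^2/2)w=0$ become
\begin{equation}
\sigma=\tfrac12\beta\,\pa_x\vartheta,\qquad
(1-\beta^2)\pa_x^2\vartheta+\pa_y^2\vartheta=k^2\vartheta .
\label{far}
\end{equation}
Define polar coordinates by $(\gamma x,y)=(R\cos\phi,R\sin\phi)$. For the mode $\chi$ we have $k=0$, and $\vartheta$ is odd in $x$ and even in $y$. Its leading term is therefore a dipole. Appendix~\ref{app:dipole} shows that the strength of the dipole is exactly
\begin{equation}
\vartheta\simeq C\,\frac{\cos\phi}{R},\qquad C=-\frac{\alpha\gamma^2}{2\pi}.
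\label{dipole}
\end{equation}
Since ${\rm d}x\,{\rm d}y=R\,{\rm d}R\,{\rm d}\phi/\gamma$, the norm of $\chi$ diverges:
\begin{equation}
\int_{R<R_0}|\chi|^2{\rm d}x\,{\rm d}y=K\ln\frac{R_0}{a}+o(1),\quad
K=\frac{\alpha^2\gamma^3}{4\pi}.
\label{K}
\end{equation}
This defines a core length $a$. The numbers $\beta$, $\nu$, $b$ and $a$ all belong to the two-dimensional problem (\ref{stat}).

\subsection{Energy barrier}

We now set $v=\beta-\delta$ with $0<\delta\ll1$, and allow $\psi=\psi_*+w$ to depend on $z$. The exact change in $F$ is
\begin{multline}
\int{\rm d}z\Big\{\delta\,(p[\psi]-p_*)+\langle w,\hat Bw\rangle+\tfrac12\langle\pa_zw,\pa_zw\rangle\Big\}\\
+\int\Big[2\,{\rm Re}(\psi_*^*w)|w|^2+\tfrac12|w|^4\Big]{\rm d}^3r .
\label{exact}
\end{multline}
The flow is subsonic at infinity and $\chi$ is its only soft direction. Escape in any other direction costs an energy that stays finite as $\delta\to0$. The lowest barrier is therefore found by following the amplitude of $\chi$ and minimizing over everything else.

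Choose a localized function $f(x,y)$ with the symmetries of $\chi$ and with $\langle f,\chi\rangle=1$. Define the local amplitude $q(z)=\langle f,w\rangle$. For a modulation with axial wavenumber $k$, let $w_k$ minimize $\langle w,(\hat B+k^2/2)w\rangle$ subject to $\langle f,w\rangle=1$, and call the minimum $\Sigma(k)/2$. Then
\begin{equation}
(\hat B+\tfrac12k^2)\,w_k=\tfrac12\Sigma(k)f .
\end{equation}
Pairing with $\chi$ and using $\hat B\chi=0$ gives the exact relation
\begin{equation}
\Sigma(k)=k^2\langle\chi,w_k\rangle .
\label{pair}
\end{equation}

For small $k$, the function $w_k$ approaches $\chi$ in the region $R\ll1/|k|$. The symmetry prevents any admixture of the global phase. For $R\gg1$, $w_k$ is the decaying solution of Eq.~(\ref{far}) that matches Eq.~(\ref{dipole}), namely $\vartheta=C|k|K_1(|k|R)\cos\phi$, where $K_j$ are modified Bessel functions. We split the integral in Eq.~(\ref{pair}) at a radius $1\ll R_0\ll1/|k|$:
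\begin{align*}
\langle\chi,w_k\rangle&\simeq K\ln\frac{R_0}{a}+K\int_{R_0}^\infty|k|K_1(|k|R)\,{\rm d}R\\
&=K\Big[\ln\frac{R_0}{a}+K_0(|k|R_0)\Big].
\end{align*}
The radius $R_0$ cancels, and we obtain
\begin{equation}
\Sigma(k)=Kk^2\Big[\ln\frac{k_0}{|k|}+o(1)\Big],\qquad k_0=\frac{2e^{-\gamma_E}}{a},
\label{Sigma}
\end{equation}
with $\gamma_E$ Euler's constant. The choice of $f$ has dropped out. The same form governs Kelvin waves on a vortex line \cite{Pitaevskii}, although the flow here has no net circulation.

Next we write $w=\int\hat q(k)e^{ikz}w_k\,{\rm d}k/2\pi+w_\perp$, with $\langle f,w_\perp\rangle=0$. By the definition of $w_k$, the part of Eq.~(\ref{exact}) containing $\hat B$ and $\pa_z$ has no cross term. The other terms are estimated per unit length as follows.

(i) By Eq.~(\ref{norm}), the term proportional to $\delta$ is $\delta q+O(\delta q^2)$.

(ii) The cubic integrand ${\rm Re}(\psi_*^*\chi)|\chi|^2$ decays as $R^{-4}$. We may therefore replace $w_k$ by $\chi$ in it, with a relative error that vanishes as a power of $k$. This gives a local term proportional to $q^3$. For uniform $q$ the stationary points must reproduce Eq.~(\ref{fold}), so the term is $-bq^3/3$.

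(iii) The remainder $w_\perp$ is driven by sources of order $\delta$ and $q^2$. These decay as $R^{-2}$ in the density equation. In the phase equation they decay as $R^{-3}$ and are odd in $x$, so they contain no monopole. The response has finite energy, of order $(\delta+q^2)^2$. The quartic term also converges and is $O(q^4)$.

We shall find $q\sim\delta^{1/2}$ and, apart from logarithms, $k\sim\delta^{1/4}$. All the errors listed are then smaller than the retained terms by a positive power of $\delta$. The metastable flow has $q=-q_0$, where $q_0=\sqrt{\delta/b}$. With $q=-q_0+u$, the energy above this flow is
\begin{equation}
\frac12\int\frac{{\rm d}k}{2\pi}\Sigma(k)|\hat u|^2+\int\Big(bq_0u^2-\frac b3u^3\Big){\rm d}z .
\label{reduced}
\end{equation}

To find the saddle of Eq.~(\ref{reduced}), we define an inverse length $\kappa$ and a large logarithm $\cL$ by
\begin{equation}
K\cL\,\kappa^2=2\sqrt{b\delta},\qquad \cL=\ln\frac{k_0}{\lambda\kappa},
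\label{kappa}
\end{equation}
where $\lambda$ is a constant to be chosen. With $u=q_0U(Z)$ and $Z=\kappa z$, Eq.~(\ref{reduced}) equals $bq_0^3/\kappa$ times
\begin{equation}
\int\Big(U'^2+U^2-\frac{U^3}{3}\Big){\rm d}Z
-\frac1\cL\int\frac{{\rm d}h}{2\pi}\,h^2\ln\frac{|h|}{\lambda}\,|\hat U(h)|^2 .
\label{scaled}
\end{equation}
The first term is the string functional of Refs.~\cite{Buttiker,Stein}. Its localized saddle is $U=3\,\sech^2(Z/2)$, which is unique and nondegenerate up to translation. Its value there is $2\int U'^2{\rm d}Z=48/5$.

The first-order effect of the second term is its value on this saddle, for which $\hat U=12\pi h/\sinh\pi h$. We use
\[
\int_0^\infty\frac{h^j\,{\rm d}h}{\sinh^2\pi h}=\frac{4\,\Gamma(j+1)\zeta(j)}{(2\pi)^{j+1}}
\]
and differentiate at $j=4$. The first-order term vanishes if
\begin{equation}
\ln\lambda=\frac{25}{12}-\gamma_E+\frac{\zeta'(4)}{\zeta(4)}-\ln2\pi\simeq-0.395 .
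\end{equation}
With this choice $\cL=\ln(1.668/\kappa a)$, and the barrier $48bq_0^3/5\kappa$ is
\begin{equation}
\Delta F=\frac{24}{5}\,\frac{|\alpha|\gamma^{3/2}}{\sqrt{2\pi}\,b^{3/4}}\;\delta^{5/4}\sqrt{\cL}\,\big[1+O(\cL^{-2})\big].
\label{barrier}
\end{equation}
As $\delta\to0$, Eq.~(\ref{kappa}) gives $\cL\simeq\frac14\ln(1/\delta)$.

\subsection{Critical velocity for vortex nucleation}
\label{sec:vc}

For $\Delta F\gg\epsilon$, the nucleation rate per unit length has the activated form \cite{Langer,Hanggi}
\begin{equation}
\Gamma=\Gamma_0\,e^{-\Delta F/\epsilon}.
\label{rate}
\end{equation}
No external reservoir is needed. The GPE conserves $F$, so escape requires an excitation energy of at least $\Delta F$. Conversely, a flow released from the metastable side of the saddle sheds the energy $\Delta F$ as outgoing waves. The symmetry $\psi(x,t)\to\psi^*(-x,-t)$ turns these into incoming waves of the same energy, which lift the flow to the saddle. Appendix~\ref{app:dyn} calculates the radiative damping and shows that $\Gamma_0\sim\kappa^2$, up to powers of $\Delta F/\epsilon$ and $\cL$.

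The probability that no vortex has been nucleated after a time $t$ is $e^{-\Gamma\ell t}$. We define $v_{\rm c}$ by $\Gamma\ell t=1$, that is,
\begin{equation}
\Delta F=\epsilon\Lambda,\qquad\Lambda=\ln(\Gamma_0\ell t).
\end{equation}
Solving Eq.~(\ref{barrier}) for $\delta$ and restoring the unit of speed gives $v_{\rm c}=c_0(\beta-\delta_{\rm c})$, with
\begin{equation}
\delta_{\rm c}=\left[\frac{25\pi}{288}\,\frac{b^{3/2}(\epsilon\Lambda)^2}{\alpha^2\gamma^3\cL}\right]^{2/5}.
\label{deltac}
\end{equation}
Since $\kappa\sim(\epsilon\Lambda)^{1/5}$ apart from logarithms, $\cL\simeq\frac15\ln(1/\epsilon\Lambda)$. To leading logarithmic order we arrive at our main result,
\begin{equation}
v_{\rm c}=\sqrt{\frac{g\rho_0}{m}}\left[\beta\Big(\frac{d}{\xi_0},\frac{V_0}{\mu_0}\Big)-A\,\frac{(\epsilon\Lambda)^{4/5}}{\ln^{2/5}(1/\epsilon\Lambda)}\right],
\label{main}
\end{equation}
where
\begin{equation}
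A=\Big(\frac{125\pi}{288}\Big)^{2/5}\frac{\big[b(1-\beta^2)\big]^{3/5}}{|1+\beta\nu|^{4/5}} .
\label{A}
\end{equation}

The expansion requires $\epsilon\Lambda\ll1$, $\Lambda\gg\ln\cL$, and a box much larger than $1/\kappa$. The relative error in Eq.~(\ref{deltac}) is $O(\cL^{-2})$ from the barrier and $O(\ln\cL/\Lambda)$ from the prefactor. The $O(\epsilon)$ terms of Sec.~\ref{sec:method} move the fold by $O(\epsilon)$. They are negligible because
\[
\delta_{\rm c}/\epsilon\sim\Lambda^{4/5}\epsilon^{-1/5}\cL^{-2/5}\to\infty .
\]
Nucleation in the bulk has a barrier of order one, and is negligible when $\epsilon\ln(\ell^3t)\ll1$ in a cubic box.

The first term of Eq.~(\ref{main}) is the law (\ref{fit}), with the refinement that $\beta$ is evaluated at the healing length and chemical potential of the condensate. Both vary with temperature.

The second term cannot be absorbed into $\rho_0$. In the classical field model the depletion is linear in $T$ at low temperature, so Eq.~(\ref{fit}) predicts $v_{\rm c}(0)-v_{\rm c}(T)\propto T$. At fixed $\Lambda$ we find instead
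\begin{equation}
v_{\rm c}(0)-v_{\rm c}(T)\propto\frac{T^{4/5}}{\ln^{2/5}(1/T)},
\end{equation}
which has infinite slope at $T=0$. The critical velocity also falls with the length of the obstacle and the time of observation. It nevertheless appears sharp. Because $\Delta F/\epsilon\simeq\Lambda(\delta/\delta_{\rm c})^{5/4}$, the nucleation probability switches over a range of speeds of only about $4c_0\delta_{\rm c}/5\Lambda$.

In Ref.~\cite{Stagg} the thermal cloud starts at rest relative to the condensate, and so streams past the obstacle. An incident quasiparticle then has occupation $\epsilon/\omega_k$, where $\omega_k=k\sqrt{1+k^2/4}\geq|k_x|$. In the obstacle frame its frequency is $\omega_k-vk_x$. The mean energy of each incident mode therefore obeys
\begin{equation}
(1-v)\,\epsilon\leq\bar E_j\leq(1+v)\,\epsilon .
\label{bracket}
\end{equation}
For this case we make the further assumption that waves guided along the obstacle have mean energies in the same range.

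A fluctuation with mode energies $E_j$ has weight $\exp(-\sum_jE_j/\bar E_j)$. The set of fluctuations that cause escape is fixed by the GPE and does not depend on the $\bar E_j$. The least value of $\sum_jE_j$ on that set is $\Delta F$. The exponent in Eq.~(\ref{rate}) thus lies between $\Delta F/[(1+v)\epsilon]$ and $\Delta F/[(1-v)\epsilon]$. Equation~(\ref{main}) keeps its form, with $A$ multiplied by a factor between $(1-\beta)^{4/5}$ and $(1+\beta)^{4/5}$. For $\beta=0.4$ these limits are $0.66$ and $1.31$.

\subsection{Vortex nucleation pattern}

Equation~(\ref{reduced}) also has the uniform saddle $u=2q_0$, whose stiffness at wavenumber $k$ is $\Sigma(k)-2\sqrt{b\delta}$. For an obstacle that is periodic in $z$, it has a single unstable direction only if $\ell<\ell_*$, where
\begin{equation}
\Sigma(2\pi/\ell_*)=2\sqrt{b\delta},\qquad\ell_*\simeq2\pi/\kappa .
\end{equation}
This is the finite-length transition of the string \cite{Stein}, with the stiffness (\ref{Sigma}). It separates two regimes.
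\begin{description}
\item[Vortex lines] For $\ell<\ell_*$ the whole obstacle crosses the barrier at once and emits a pair of lines. The barrier is $\frac43\ell\,\delta^{3/2}b^{-1/2}$, which gives the single-coordinate law $\delta_{\rm c}=b^{1/3}(3\epsilon\Lambda/4\ell)^{2/3}$ \cite{Kurkijarvi}.
\item[Vortex loops] For $\ell\gg\ell_*$ the critical fluctuation is $u\simeq3q_0\,\sech^2(\kappa z/2)$, and Eq.~(\ref{main}) applies. Vortices first leave the obstacle along a finite stretch. At $v=v_{\rm c}$ the length of the fluctuation scales as $\xi_0(\epsilon\Lambda)^{-1/5}\cL^{3/5}$, which greatly exceeds $\xi_0$.
\end{description}
The second regime offers a natural interpretation of the rings, elongated along the obstacle, that Stagg {\it et al.} observed even at a condensate fraction of $0.91$. We have not followed the later motion and reconnection of the loops.

\section{Conclusions}

We have expanded the finite-temperature critical velocity of a cylinder to the first order beyond its mean-field value. The condensate speed of sound sets the overall scale. The leading correction comes from activation over a barrier proportional to $\delta^{5/4}\ln^{1/2}(1/\delta)$, in which the logarithm reflects the dipolar tail of the critical mode. Its coefficient is fixed by the two-dimensional flow through Eqs.~(\ref{fold}), (\ref{nu}) and (\ref{A}), with no adjustable parameter.

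The result rests on the numerically observed saddle-node, and we have not evaluated $b$ or $a$ for a particular obstacle. It is asymptotic at fixed obstacle size. For very wide obstacles we expect its range to be narrow, since a one-sided saddle branches off close to the fold \cite{Huepe}. It does not cover $\epsilon\Lambda\gtrsim1$, and hence not the immediate vicinity of $T_\lambda$, where the large rings of Refs.~\cite{Iordanskii,LangerFisher} take over.

By Eq.~(\ref{eps}), the runs of Ref.~\cite{Stagg} have $\epsilon$ of order $0.1$ or more. They also resolve the speed only in steps of $0.057$ times the sound speed, so they do not test the second term of Eq.~(\ref{main}). A direct test would vary the observation time at fixed temperature. The quantity $(\beta-v_{\rm c}/c_0)^{5/4}\sqrt{\cL}$ should then grow linearly with $\ln t$, with the slope given by Eq.~(\ref{barrier}).

\appendix

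\section{Dipole strength of the critical mode}
\label{app:dipole}

We determine $C$ from Green's identity. A related connection between the far field and integral quantities is known for free solitary waves \cite{JonesRoberts}.

Since $\psi_*$ solves Eq.~(\ref{stat}), direct substitution gives
\begin{equation}
\hat B(ix\psi_*)=-i\pa_x\psi_*-\beta\psi_* ,
\end{equation}
which expresses Galilean invariance. A nondegenerate fold persists when $n$ is varied. Differentiating Eq.~(\ref{stat}) along the curve of folds gives
\begin{equation}
\hat B\,\pa_n\psi_*=-\nu\,i\pa_x\psi_*+\psi_* .
\end{equation}
The terms that do not decay at infinity cancel in the combination $\Xi=ix\psi_*+\beta\,\pa_n\psi_*$, leaving $\hat B\Xi=-\alpha\,i\pa_x\psi_*$. By Eq.~(\ref{norm}),
\begin{equation}
\langle\chi,\hat B\Xi\rangle=\alpha/2 ,
\label{volume}
\end{equation}
and the integral converges absolutely.

Because $\hat B\chi=0$, the integrand is also the divergence of
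\[
{\bf J}={\rm Re}\Big[-\tfrac12\big(\chi^*\nabla\Xi-\Xi\nabla\chi^*\big)+i\beta\chi^*\Xi\,\hat{\bf x}\Big].
\]
At large $R$ we have $|\psi_*|^2=1+O(R^{-2})$, $\nabla\psi_*=O(R^{-2})$, and
\begin{align*}
\chi/\psi_*&=i\vartheta+\tfrac12\beta\,\pa_x\vartheta+\dots,\\
\Xi/\psi_*&=ix+\tfrac12\beta+O(R^{-1}).
\end{align*}
The terms of order $1/R$ in ${\bf J}$ are therefore
\[
J_x=-\tfrac12(1-\beta^2)(\vartheta-x\,\pa_x\vartheta),\qquad
J_y=\tfrac12x\,\pa_y\vartheta .
\]
With $\vartheta=C\cos\phi/R$, the flux through a large curve of constant $R$ is
\begin{align*}
\oint(J_x{\rm d}y-J_y{\rm d}x)&=-\frac1{2\gamma^2}\int_0^{2\pi}(\vartheta-R\,\pa_R\vartheta)R\cos\phi\,{\rm d}\phi\\
&=-\pi C/\gamma^2 .
\end{align*}
Equating this to Eq.~(\ref{volume}) gives Eq.~(\ref{dipole}).

\section{Dynamics of the critical mode}
\label{app:dyn}

Long sound waves with phase $\Theta$ have the Lagrangian density $\frac12(\pa_t\Theta-\beta\pa_x\Theta)^2-\frac12|\nabla\Theta|^2$. At the obstacle they lower the relative speed by $\pa_x\Theta$ and raise the density by $\beta\pa_x\Theta-\pa_t\Theta$. The distance from the fold becomes $\delta+\alpha\,\pa_x\Theta-\nu\,\pa_t\Theta$. The energy term $\delta q$ therefore couples the mode to sound through the Lagrangian $-q(\alpha\,\pa_x\Theta-\nu\,\pa_t\Theta)$ on the axis.

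Eliminating $\Theta$ at axial wavenumber $k$ and frequency $\omega$ gives, up to terms analytic in $k$ and $\omega$,
\[
\Sigma(k,\omega)=-\int\frac{{\rm d}k_x{\rm d}k_y}{(2\pi)^2}\,\frac{(\alpha k_x+\nu\omega)^2}{k_x^2+k_y^2+k^2-(\omega+\beta k_x)^2}.
\]
Substitute $k_x=\gamma h_x+\gamma^2\beta\omega$. The denominator becomes $h_x^2+k_y^2+Q^2$, with $Q^2=k^2-\gamma^2(\omega+i0)^2$. The numerator becomes $[\alpha\gamma h_x+\gamma^2(\beta+\nu)\omega]^2$. The total constant term must vanish at the fold, and the logarithmic part is
\begin{align}
\Sigma(k,\omega)&\simeq K\Big(k^2-\frac{\omega^2}{s^2}\Big)\ln\frac1Q ,\label{dyn}\\
\frac1{s^2}&=\gamma^2\Big[1+\frac{2(\beta+\nu)^2}{\alpha^2}\Big].
\end{align}
At $\omega=0$ this independently reproduces the coefficient $K$ of Eq.~(\ref{K}).

For $\gamma\omega>|k|$ the logarithm acquires the imaginary part $\pi/2$. The mode is thus damped by sound emission, at a relative rate of order $1/\cL$. To leading order in $1/\cL$ it obeys
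\begin{equation}
s^{-2}\pa_t^2u-\pa_z^2u+\kappa^2u-\frac{\kappa^2}{2q_0}u^2=0 .
\end{equation}
For uniform $u$ this is the Hamiltonian normal form proposed in Ref.~\cite{Kunimi}, here with a logarithmically large mass.

With $Y=\kappa z/2$, the fluctuation operator at the saddle is $\frac14\kappa^2(-\pa_Y^2+4-12\,\sech^2Y)$. Its lowest eigenvalue is $-5\kappa^2/4$, so the growth rate is $\Omega=\sqrt5\,s\kappa/2$. If the constant $4$ is replaced by $h^2$, the determinant of this reflectionless operator, divided by that of the free one, is $\prod_{j=1}^3(h-j)/(h+j)$. Removing the translational eigenvalue $\kappa^2(h^2-4)/4$ and letting $h\to2$ leaves $D=-1/(60\kappa^2)$. The transition-state prefactor \cite{Langer,Hanggi} is then
\begin{equation}
\Gamma_0=\frac{\Omega}{2\pi}\sqrt{\frac{\Delta F}{2\pi\epsilon|D|}}
=\frac{5\sqrt3}{2\pi}\,s\kappa^2\sqrt{\frac{\Delta F}{2\pi\epsilon}} .
\end{equation}
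The remaining modes change the exponent by $O(\int u\,{\rm d}z)=O(q_0/\kappa)$, which tends to zero.

Weak damping multiplies $\Gamma_0$ by a transmission factor. An energy of order $\Delta F/\cL$ is radiated per oscillation, so Kramers' theory \cite{Hanggi} gives a factor of order $\min(1,\Lambda/\cL)$. This changes $\Lambda$ by at most $O(\ln\cL)$, which is the uncertainty quoted in Sec.~\ref{sec:vc}.

\end{document}
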